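\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\THH}{\mathsf{THH}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\ra}{\rightarrow}

\title{A short proof of stability for $KU$ and $KO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
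Lindenstrauss and Richter proved that for connected $X$ the commutative
algebras $X \otimes KU$ and $X \otimes KO$ are determined by the
homotopy type of $\Sigma X$. We give a short proof that treats both
spectra at once and uses neither Snaith's theorem nor Galois descent.
It shows that the rational homology of $X$ already determines these
augmented algebras, and that $X$ need not be connected.
\end{abstract}

\maketitle

\section{Introduction}

Commutative ring spectra are tensored over simplicial sets. The tensor
$X \otimes A$ is called the Loday construction; for the circle it is
$\THH(A)$, and for a torus it is an iterate of $\THH$. Since a torus
splits into spheres after one suspension, it is useful to know when
$X \otimes A$ is determined by $\Sigma X$. This fails in general, by an
example of Dundas and Tenti \cite{dt}. Stonek asked whether it holds for
periodic complex K-theory \cite{stonek}.

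Lindenstrauss and Richter answer this question and its real analogue in
\cite[\S 5]{lr}: if $X$ and $Y$ are connected and
$\Sigma X \simeq \Sigma Y$, then $X \otimes KU \simeq Y \otimes KU$ as
augmented commutative $KU$-algebras, and $X \otimes KO \simeq Y \otimes KO$
as commutative $KO$-algebras. For $KU$ they combine the $E_\infty$
version of Snaith's theorem \cite{snaith} with Schlichtkrull's formula
for Thom spectra \cite{schlichtkrull} and Stonek's work on
localization. Rasekh, Stonek and Valenzuela give a streamlined form of
this calculation in \cite{rsv}. The case of $KO$ is then reached by
descending a $C_2$-equivariant equivalence along the Galois extension
$KO \ra KU$ of \cite{rognes}. That step needs Mathew's base-change
theorem \cite{mathew}, which rests on the descent theorem of Clausen,
Mathew, Naumann and Noel \cite{cmnn}.

Our aim is a direct proof of the following stronger statement. We write
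$\bP_A$ for the free commutative $A$-algebra functor and $A_\Q$ for the
rationalization of $A$.

\begin{maintheorem}
Let $A$ be $KU$ or $KO$ and let $X$ and $Y$ be pointed simplicial sets.
\begin{enumerate}
\item If $X$ is connected, then $X \otimes A \simeq \bP_A(A_\Q \wedge X)$
as augmented commutative $A$-algebras.
\item If $H_*(X;\Q) \cong H_*(Y;\Q)$ as graded vector spaces, in
particular if $\Sigma X \simeq \Sigma Y$, then
$X \otimes A \simeq Y \otimes A$ as augmented commutative $A$-algebras.
\end{enumerate}
\end{maintheorem}

Part (2) has no connectivity hypothesis, so $S \ra KU$ and $S \ra KO$
are \emph{multiplicatively stable} in the sense of \cite[\S 2]{lr}.

The proof applies one formal observation twice: for connected $X$, the
Loday construction does not change when we invert elements that are
already units in the coefficients (Section \ref{sec:loc}). By Fermat's
little theorem, $KU \wedge A$ has such a localization that agrees with
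$KU$ modulo every prime. This forces the augmentation ideal of
$X \otimes A$ to be rational (Section \ref{sec:modp}). On the other
hand, $A_\Q$ is such a localization of a free algebra on one generator,
and this determines $X \otimes A$ rationally (Section
\ref{sec:rational}). A pullback square combines the two statements
(Section \ref{sec:stability}). Besides the coefficient rings, we need
only two classical facts about K-theory: the description of $KU_*KU$ by
Adams, Harris and Switzer, and Wood's cofiber sequence. There are no
group actions and no spectral sequences in the argument.

Several of the ideas have predecessors. The closest result is due to
Stonek, who obtained (1) for $A = KU$ when $X$ is a torus or a
suitable suspension, starting from Snaith's theorem \cite{stonek}.
Additive splittings of $\THH$ into the unit and a rational summand go
back to McClure and Staffeldt for the $p$-completed periodic Adams
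summand \cite[8.1]{ms} and to Angeltveit, Hill and Lawson for $KO$
\cite[7.9]{ahl}. Baker and Richter use that $KU_0KU$ is ind-\'etale
modulo $p$ and rationally smooth to calculate its $\Gamma$-cohomology
\cite{br}; our division into a mod-$p$ and a rational step is the same
as theirs. The localization lemma is known \cite{stonek,rsv}, and its
proof by mapping spaces is in the manner of \cite{mathew}. None of these
results on Loday constructions is assumed below.

\subsection{Conventions on $\cL_X^R(B;C)$} \label{conventions}

All constructions are derived, and we work in the $\infty$-category
$\cC_R$ of commutative algebras over a commutative ring spectrum $R$
\cite{lurie}. In the setting of \cite{ekmm,lr} this amounts to using
cofibrant models, with equivalences given by zigzags of weak equivalences.

Let $R \ra B \ra C$ be maps of commutative ring spectra and let $X$ be a
pointed simplicial set. As in \cite{lr} we set
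$\cL_X^R(B;C) = C \wedge_B (X \otimes B)$, with the tensor formed in
$\cC_R$. This is the realization of a simplicial commutative
$C$-algebra whose $n$-simplices are the smash product over $R$ of $C$
with one copy of $B$ for each element of $X_n \setminus *$. We abbreviate
$\cL_X^S(A;A) = X \otimes A$ to $\cL_X(A)$.

The universal properties of tensors and pushouts give
\begin{equation} \label{eq:univ}
\cC_C\bigl(\cL_X^R(B;C), D\bigr) \simeq \Map_*\bigl(X, \cC_R(B,D)\bigr),
\end{equation}
naturally in $D \in \cC_C$. Here $\cC_R(B,D)$ is the mapping space,
based at $B \ra C \ra D$. For $D = C$ the constant map corresponds to
the augmentation. From \eqref{eq:univ} we read off the base-change
equivalences of augmented algebras
\begin{equation} \label{eq:basechange}
C \wedge_A \cL_X(A) \simeq \cL_X^S(A;C) \simeq \cL_X^R(R \wedge A; C)
\end{equation}
for any maps $A \ra C \leftarrow R$ of commutative ring spectra.

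The \emph{augmentation ideal} of an augmented algebra is the fiber of
its augmentation. For a prime $p$ we write $M/p$ for the cofiber of $p$
on a spectrum $M$, and we call $f$ a \emph{mod-$p$ equivalence} if $f/p$
is an equivalence. Thus $M$ is rational if and only if $M/p \simeq 0$
for all $p$.

\section{Localization} \label{sec:loc}

Let $B$ be a commutative $R$-algebra and let $W$ be a countable set of
elements of even degree in $\pi_*B$. Recall that there is a commutative
$B$-algebra $B[W^{-1}]$ with homotopy ring $(\pi_*B)[W^{-1}]$
\cite[Chapter VIII]{ekmm}. Its universal property says that
$\cC_R(B[W^{-1}],D) \ra \cC_R(B,D)$ is the inclusion of the components
of those maps that send $W$ to units.

\begin{lemma} \label{lem:loc}
If $B \ra C$ sends $W$ to units and $X$ is connected, then
\[ \cL_X^R(B;C) \ra \cL_X^R(B[W^{-1}];C) \]
is an equivalence of augmented commutative $C$-algebras.
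\end{lemma}
\begin{proof}
For every $D \in \cC_C$, the subspace $\cC_R(B[W^{-1}],D)$ of
$\cC_R(B,D)$ is a union of components and contains the basepoint. As $X$
is connected, both spaces receive the same pointed maps from $X$. Now
apply \eqref{eq:univ} and the Yoneda lemma.
\end{proof}

\section{Mod-$p$ equivalences} \label{sec:modp}

From now on $A$ is $KU$ or $KO$. We put $K = KU$, with
$\pi_*K = \Z[\beta^{\pm 1}]$, and let $c \colon A \ra K$ be the identity
or the complexification map. The two facts that we quote are these:
\begin{itemize}
\item (Adams, Harris and Switzer \cite{ahs}; see also \cite[\S 3 and
Proposition 6.1]{br}.) The ring $K_*K$ is concentrated in even degrees and
\begin{equation} \label{eq:ahs}
K_0K \cong \{ f \in \Q[w^{\pm 1}] \ : \ f(n) \in \Z[1/n]
\text{ for all integers } n \neq 0 \}.
\end{equation}
\item (Wood; see \cite[\S 5.3]{rognes}.) With $\eta \in \pi_1S$ the Hopf
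map, there is a cofiber sequence of $KO$-modules
\begin{equation} \label{eq:wood}
\Sigma KO \xrightarrow{\ \eta\ } KO \xrightarrow{\ c\ } K.
\end{equation}
\end{itemize}
Let $\Lambda = \pi_0(K \wedge A)$.

\begin{lemma} \label{lem:fermat}
We have $\pi_*(K \wedge A) = \Lambda[\beta^{\pm 1}]$. The ring $\Lambda$
is countable and torsion-free, and $x^p - x \in p\Lambda$ for all
$x \in \Lambda$ and all primes $p$.
\end{lemma}
\begin{proof}
For $A = KU$ we only have to check that $g = (f^p - f)/p$ lies in the
ring \eqref{eq:ahs} whenever $f$ does. If $p$ divides $n$, then $p$ is a
unit in $\Z[1/n]$, so $g(n) \in \Z[1/n]$. Otherwise
$\Z[1/n]/p \cong \F_p$, and $g(n) \in \Z[1/n]$ by Fermat's little theorem.

As $\pi_1K = 0$, the map $\eta$ becomes null after smashing with $K$.
Hence \eqref{eq:wood} shows that $K_*KO$ is a subring of $K_*K$ and an
additive direct summand. All the claims pass to such a subring.
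\end{proof}

Let $\varepsilon \colon K \wedge A \ra K$ be the $K$-algebra map that
extends $c$. We invert the elements of augmentation one:
\[ W = \{x \in \Lambda : \varepsilon(x) = 1\}, \qquad
B = (K \wedge A)[W^{-1}]. \]

\begin{lemma} \label{lem:unit}
The unit $K \ra B$ is a mod-$p$ equivalence for every prime $p$.
\end{lemma}
\begin{proof}
The ring $\pi_*B = \Lambda[W^{-1}][\beta^{\pm 1}]$ is torsion-free, so
it suffices to show that $\Lambda[W^{-1}]/p \cong \F_p$. Let $J$ be the
kernel of $\varepsilon \colon \Lambda \ra \Z$. For $x \in J$ we have
\[ 1 - x^{p-1} \in W \quad \text{ and } \quad x(1 - x^{p-1}) \in p\Lambda, \]
so $J$ maps to zero in $\Lambda[W^{-1}]/p$. Since $\Lambda/J = \Z$ and
$W$ maps to $1 \in \Z$, this gives
$\Lambda[W^{-1}]/p \cong (\Lambda/J)[W^{-1}]/p \cong \F_p$.
\end{proof}

\begin{proposition} \label{prop:ideal}
If $X$ is connected, then the augmentation ideal $I$ of $\cL_X(A)$ is
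rational.
\end{proposition}
\begin{proof}
Fix a prime $p$. By \eqref{eq:basechange} and Lemma \ref{lem:loc},
\[ K \wedge_A \cL_X(A) \simeq \cL_X^K(K \wedge A; K) \simeq \cL_X^K(B;K). \]
In each simplicial degree the right-hand side is a smash product over
$K$ of copies of $B$. Lemma \ref{lem:unit} implies that
$M \ra M \wedge_K B$ is a mod-$p$ equivalence for every $K$-module $M$.
By induction the unit of every finite smash power of $B$ is a mod-$p$
equivalence. Passing to filtered colimits and then to the realization,
we get that the unit $K \ra \cL_X^K(B;K)$ is one as well. Its cofiber is
$K \wedge_A I$, and therefore
\[ K \wedge_A (I/p) \simeq 0. \]
For $A = KU$ this says $I/p \simeq 0$. For $A = KO$ it says, by
\eqref{eq:wood}, that $\eta$ acts invertibly on the $KO$-module $I/p$.
But $\eta^3 \in \pi_3KO = 0$, so again $I/p \simeq 0$.
\end{proof}

\section{The rational calculation} \label{sec:rational}

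We have $\pi_*A_\Q = \Q[u^{\pm 1}]$, where the degree $d$ of $u$ is $2$
for $KU$ and $4$ for $KO$.

\begin{proposition} \label{prop:rational}
If $X$ is connected, then $\cL_X(A)_\Q \simeq \bP_{A_\Q}(A_\Q \wedge X)$
as augmented commutative $A_\Q$-algebras.
\end{proposition}
\begin{proof}
Let $P = \bP_{H\Q}(\Sigma^d H\Q)$ and let $P \ra A_\Q$ classify $u$. As
$d$ is even, $\pi_*P = \Q[u]$, so $P[u^{-1}] \simeq A_\Q$. By
\eqref{eq:basechange} and Lemma \ref{lem:loc},
\[ \cL_X(A)_\Q \simeq \cL_X^{H\Q}(A_\Q;A_\Q) \simeq \cL_X^{H\Q}(P;A_\Q). \]
For a commutative $A_\Q$-algebra $D$, the pointed space $\cC_{H\Q}(P,D)$
is $\Omega^{\infty + d}D$, based at $u$. Multiplying by $u^{-1}$ and then
subtracting $1$ identifies it, naturally in $D$, with $\Omega^\infty D$,
based at $0$. So \eqref{eq:univ} becomes
\[ \cC_{A_\Q}\bigl(\cL_X(A)_\Q, D\bigr) \simeq \Map_*(X,\Omega^\infty D)
\simeq \cC_{A_\Q}\bigl(\bP_{A_\Q}(A_\Q \wedge X), D\bigr), \]
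and the Yoneda lemma gives the equivalence. For $D = A_\Q$ both
augmentations correspond to the constant map.
\end{proof}

\section{Stability of topological K-theory} \label{sec:stability}

We can now identify the Loday construction integrally.

\begin{theorem} \label{thm:free}
Let $A$ be $KU$ or $KO$. For every connected pointed simplicial set $X$
there is an equivalence of augmented commutative $A$-algebras
\[ \cL_X(A) \simeq \bP_A(A_\Q \wedge X). \]
\end{theorem}
\begin{proof}
Let $E$ be an augmented commutative $A$-algebra whose augmentation ideal
is rational. In the square of commutative $A$-algebras
\[ \xymatrix{ E \ar[r] \ar[d] & E_\Q \ar[d] \\ A \ar[r] & A_\Q } \]
the map on vertical fibers is an equivalence, so
$E \simeq A \times_{A_\Q} E_\Q$ as augmented $A$-algebras. Hence $E$ is
determined by the augmented $A_\Q$-algebra $E_\Q$.

This applies to $\cL_X(A)$ by Proposition \ref{prop:ideal}. It also
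applies to $\bP_A(A_\Q \wedge X)$, whose augmentation ideal
$\bigvee_{n \geq 1} ((A_\Q \wedge X)^{\wedge_A n})_{h\Sigma_n}$ is a
colimit of rational spectra. By Proposition \ref{prop:rational} both
algebras rationalize to $\bP_{A_\Q}(A_\Q \wedge X)$.
\end{proof}

An equivalence $\Sigma X \simeq \Sigma Y$ gives an equivalence of
$A$-modules $A_\Q \wedge X \simeq A_\Q \wedge Y$. So Theorem
\ref{thm:free} already implies the results of Lindenstrauss and Richter
for $KU$ and $KO$. Taking coproducts removes the connectivity hypothesis:

\begin{corollary} \label{cor:stable}
Let $X$ and $Y$ be pointed simplicial sets with
$H_*(X;\Q) \cong H_*(Y;\Q)$ as graded vector spaces. Then
$\cL_X(A) \simeq \cL_Y(A)$ as augmented commutative $A$-algebras.
In particular, $S \ra KU$ and $S \ra KO$ are multiplicatively stable.
\end{corollary}
\begin{proof}
Let $X_t$, for $t \in T = \pi_0X$, be the components of $X$. Choose a
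basepoint in each of them, keeping the given one in its component. The
maps $T \ra X \ra T$ make $X \otimes A$ an augmented algebra over
$E = T \otimes A$. The structure of an augmented $A$-algebra comes from
this one by means of $* \ra T \ra *$.

As $X \otimes A$ is the coproduct of the $X_t \otimes A$ in $\cC_S$, it
is the coproduct in $\cC_E$ of their base changes along the respective
inclusions $A \ra E$. Theorem \ref{thm:free} therefore gives an
equivalence of augmented commutative $E$-algebras
\[ X \otimes A \simeq
\bP_E\Bigl(E \wedge H\Q \wedge \bigvee_{t \in T} X_t\Bigr). \]
The pointed set $T$ is determined up to isomorphism by the dimension of
$H_0(X;\Q)$. The rational spectrum $H\Q \wedge \bigvee_t X_t$ is
determined by its homotopy groups, which are the $H_n(X;\Q)$ for $n > 0$.
\end{proof}

\begin{example}
For the $n$-torus we obtain
\[ (S^1)^n \otimes KO \simeq
\bP_{KO}\Bigl(\bigvee_{i=1}^n \bigvee_{\binom{n}{i}} \Sigma^i KO_\Q\Bigr). \]
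For $n = 1$ the generator has odd degree, so its higher symmetric powers
vanish rationally. This recovers the splitting
$\THH(KO) \simeq KO \vee \Sigma KO_\Q$ of \cite[7.9]{ahl}.
\end{example}

\begin{remark}
Stability for connected $X$ is also shown in \cite[\S 5]{lr} for certain
spectra $R_h$ of the form $E = (\Sigma^\infty_+\Omega^\infty g)[x^{-1}]$,
with $g$ a connective spectrum and $x$ of even degree. The argument of
Proposition \ref{prop:rational} covers these too. Lemma \ref{lem:loc}
gives $\cL_X(E) \simeq \cL_X^S(\Sigma^\infty_+\Omega^\infty g; E)$. The
space $\cC_S(\Sigma^\infty_+\Omega^\infty g, D) \simeq \Map(g, gl_1D)$
is an infinite loop space, naturally in $D \in \cC_E$, so we may translate
its basepoint to zero. Then \eqref{eq:univ} yields an equivalence of
augmented commutative $E$-algebras
\[ \cL_X(E) \simeq E \wedge \Sigma^\infty_+\Omega^\infty(X \wedge g), \]
and the right-hand side depends only on $\Sigma X$. This formula is not
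new; see \cite{schlichtkrull,rsv}.
\end{remark}

\begin{thebibliography}{CMNN20}

\bibitem[AHS71]{ahs}
J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of
cooperations for real and complex K-theory}, Proc. London Math. Soc. (3)
\textbf{23} (1971), 385--408.

\bibitem[AHL10]{ahl}
V. Angeltveit, M.~A. Hill and T. Lawson, \emph{Topological Hochschild
homology of $\ell$ and $ko$}, Amer. J. Math. \textbf{132} (2010), 297--330.

\bibitem[BR05]{br}
A. Baker and B. Richter, \emph{On the $\Gamma$-cohomology of rings of
numerical polynomials and $E_\infty$ structures on K-theory}, Comment.
Math. Helv. \textbf{80} (2005), 691--723; arXiv:math/0304473.

\bibitem[CMNN20]{cmnn}
D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent in algebraic
K-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc.
\textbf{22} (2020), 1149--1200.

\bibitem[DT18]{dt}
B.~I. Dundas and A. Tenti, \emph{Higher Hochschild homology is not a
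stable invariant}, Math. Z. \textbf{290} (2018), 145--154.

\bibitem[EKMM97]{ekmm}
A.~D. Elmendorf, I. Kriz, M.~A. Mandell and J.~P. May, \emph{Rings,
modules, and algebras in stable homotopy theory}, Math. Surveys Monogr.
\textbf{47}, Amer. Math. Soc., 1997.

\bibitem[LR19]{lr}
A. Lindenstrauss and B. Richter, \emph{Stability of Loday constructions},
arXiv:1905.05619.

\bibitem[Lur17]{lurie}
J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mat17]{mathew}
A. Mathew, \emph{THH and base-change for Galois extensions of ring
spectra}, Algebr. Geom. Topol. \textbf{17} (2017), 693--704;
arXiv:1501.06612.

\bibitem[MS93]{ms}
J.~E. McClure and R.~E. Staffeldt, \emph{On the topological Hochschild
homology of $bu$, I}, Amer. J. Math. \textbf{115} (1993), 1--45.

\bibitem[RSV22]{rsv}
N. Rasekh, B. Stonek and G. Valenzuela, \emph{Thom spectra, higher THH
and tensors in $\infty$-categories}, Algebr. Geom. Topol. \textbf{22}
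(2022); arXiv:1911.04345.

\bibitem[Rog08]{rognes}
J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem.
Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem[Sch11]{schlichtkrull}
C. Schlichtkrull, \emph{Higher topological Hochschild homology of Thom
spectra}, J. Topol. \textbf{4} (2011), 161--189; arXiv:0811.0597.

\bibitem[Sna81]{snaith}
V. Snaith, \emph{Localized stable homotopy of some classifying spaces},
Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981), 325--330.

\bibitem[Sto20]{stonek}
B. Stonek, \emph{Higher topological Hochschild homology of periodic
complex K-theory}, Topology Appl. \textbf{282} (2020); arXiv:1801.00156.

\end{thebibliography}

\end{document}
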